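\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,stmaryrd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\IC}{\mathbb C}\newcommand{\IZ}{\mathbb Z}\newcommand{\IQ}{\mathbb Q}
\newcommand{\cT}{\mathcal T}\newcommand{\cA}{\mathcal A}\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}\newcommand{\cZ}{\mathcal Z}\newcommand{\cS}{\mathcal S}
\newcommand{\bt}{\mathbf t}\newcommand{\bc}{\mathbf c}\newcommand{\bx}{\mathbf x}
\newcommand{\im}{\mathrm i}\newcommand{\om}{\omega}
\newcommand{\lb}{\llbracket}\newcommand{\rb}{\rrbracket}

\begin{document}
\title{The Minimum Number of Directions for 3D Phase Unwrapping and Retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines how many directions are needed for uniqueness in the discrete model of tomographic phase retrieval, in which an object has $n^3$ voxels, $n\ge3$ is odd, and a projection has $(2n-1)^2$ pixels. The answer is $m_*=\lceil (n+2)/4\rceil$.

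(i) {\em Phase unwrapping} -- The phase projections in $m_*$ generic directions of one coordinate family determine every object that satisfies the Itoh condition. No set of fewer directions does so, even with unwrapped data. Without the Itoh condition, all ambiguities are identified. (ii) {\em General tilt schemes} -- Any $n/4+O(\sqrt n)$ generic directions suffice, however they are divided among the families. (iii) {\em Phase retrieval} -- With one random mask, $m_*$ diffraction patterns almost surely determine a given strong phase object up to the same ambiguities, and a given nondegenerate weak phase object up to a global phase.

Earlier results required a densely sampled tilt path for strong phase objects and $n$ or $n+1$ directions for weak phase objects.
\end{abstract}
\maketitle

\section{Introduction}

In X-ray and electron diffraction imaging, each exposure damages the specimen. It is therefore of interest to know the least number of views from which a three-dimensional object can be identified. Two kinds of phase information are missing from a view. The detector records no phase at all, which is the problem of phase retrieval. Moreover, the exit wave of a strongly refracting object encodes the line integrals of the object only modulo a period, which is the problem of phase unwrapping. We show that, for generic views, neither loss increases the number of views required.

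\subsection{Forward model}
We use the model of Fannjiang \cite{F24}. Let $f_\bt$ be the projection of a complex-valued object $f$ in the direction $\bt$, and let $\kappa>0$ be the wavenumber. The exit wave of a {\em strong phase object} is the {\em phase projection} $e^{\im\kappa f_\bt}$. For a {\em weak phase object} in dark-field imaging, the relevant wave is $f_\bt$ itself. The wave passes through a known phase mask $\mu$, and the squared modulus of its Fourier transform is recorded. Orientations and positions are assumed known.

With the discrete ray transform of Averbuch and Shkolnisky \cite{AS}, uniqueness becomes a question about finitely many data. The main result on unwrapping is \cite[Theorem 4.1]{F24}. It assumes the Itoh condition \cite{Itoh} and a direction set that contains $n$ directions of one coordinate family and two transversal ones, all connected by steps of angle $O(1/n)$. Its proof follows the integer wrapping from one direction to the next, and the resulting schemes have a large multiple of $n$ directions. For weak phase objects, $n$ projections or $n+1$ coded diffraction patterns are known to suffice \cite{F22,F24}.

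In \cite{F22} the count $n$ is also described as necessary. This is so if a projection is an $n\times n$ array. The projections defined in \cite{F22,F24}, however, have $(2n-1)^2$ entries, and we shall see that for them about $n/4$ directions are enough.

Wrapped data are also studied in modulo sampling. Injectivity of the continuous modulo Radon transform is proved in \cite{BBK}. Identifiability for finite matrices is treated in \cite{PSM}, for independent random entries, and in \cite{Zhang}, for the DFT matrix. As in those finite problems, we must exclude countably many integer vectors from the range of a matrix. The difficulty here is that a projection contributes $(2n-1)^2$ rows and only two free parameters.

\subsection{Contributions}
Put
\begin{equation}\label{mstar}
m_*=\Big\lceil \frac{n+2}{4}\Big\rceil .
\end{equation}
\begin{itemize}
\item[\bf 1)] {\bf Phase unwrapping.} Exactly $m_*$ directions are necessary and sufficient, both for unwrapping under the Itoh condition and for projection tomography. The directions need not be close to each other. Without the Itoh condition, two further directions leave only the unavoidable ambiguity at the central voxel (Theorem \ref{main}, Corollary \ref{cor}).
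\item[\bf 2)] {\bf General tilt schemes.} Arbitrary generic directions, for example uniformly random ones, succeed once there are $n/4+C\sqrt n$ of them (Theorem \ref{main}).
\item[\bf 3)] {\bf Phase retrieval.} One coded diffraction pattern in each of $m_*$ directions suffices for strong phase objects (Theorem \ref{strong}) and for nondegenerate weak phase objects (Theorem \ref{weak}).
\end{itemize}

\subsection{Outline}
Section \ref{sec:setup} describes the discrete model. Section \ref{sec:unwrap} states the main theorem and derives it from two propositions on polynomial interpolation, which are proved in the appendices. Sections \ref{sec:strong} and \ref{sec:weak} treat diffraction data. Section \ref{sec:final} lists what remains open.

\section{Discrete set-up}\label{sec:setup}
Write $\lb j,l\rb$ for the set of integers from $j$ to $l$. As in \cite{F24}, $n$ is odd. We set
\[
n=2r+1\ge3,\quad N=n-1,\quad p=2n-1,\quad \IZ_n=\lb -r,r\rb,\quad \IZ_p=\lb -N,N\rb,\quad \om=e^{2\pi\im/p}.
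\]
Let $O_n$ be the space of complex functions on $\IZ_n^3$. Directions fall into three {\em families}: the $x$-directions $(1,\alpha,\beta)$, the $y$-directions $(\alpha,1,\beta)$ and the $z$-directions $(\alpha,\beta,1)$, with slopes $|\alpha|,|\beta|<1$. Let $D_p(t)=p^{-1}\sum_{l\in\IZ_p}e^{2\pi\im lt/p}$ be the Dirichlet kernel. The projection in an $x$-direction is
\begin{equation}\label{proj}
f_\bt(\bc)=\sum_{i,j_1,j_2\in\IZ_n}f(i,j_1,j_2)D_p(\alpha i+c_1-j_1)D_p(\beta i+c_2-j_2),\qquad \bc\in\IZ_p^2 ,
\end{equation}
and the other families are obtained by permuting coordinates. This is the definition in \cite{F24}. We keep all $p^2$ entries.

The {\em central plane} of an $x$-direction is $\{x=0\}$, and similarly for the other families. If $f$ is supported on the central plane of $\bt$, then $f_\bt$ is the restriction of $f$ to that plane, extended by zero outside $\IZ_n^2$. For a finite set $\cT$ of directions, let $\cA(\cT)$ be the group of integer-valued objects supported on the intersection of their central planes.

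An object satisfies the {\em Itoh condition} if its values at adjacent voxels differ by less than $\pi/\kappa$ in modulus.

\subsection{Fourier slices}
For an array $u$ on $\IZ_p^2$ put $\widehat u(\eta,\zeta)=\sum_\bc u(\bc)\om^{-\eta c_1-\zeta c_2}$, where $\eta,\zeta\in\IZ_p$. Let $F_i$ be the transform of the layer $f(i,\cdot,\cdot)$, and let $F=(F_i)_{i\in\IZ_n}$. Inserting the definition of $D_p$ in \eqref{proj} gives the slice theorem of \cite{AS}:
\begin{equation}\label{slice}
\widehat f_\bt(\eta,\zeta)=R_{a,b}F(\eta,\zeta):=\sum_{i\in\IZ_n}(a^\eta b^\zeta)^iF_i(\eta,\zeta),\qquad a=e^{2\pi\im\alpha/p},\quad b=e^{2\pi\im\beta/p}.
\end{equation}
We call $a,b$ the {\em parameters} of $\bt$. The operator $R_{a,b}$ makes sense for all nonzero complex $a,b$. At the zero frequency every projection gives the same number, $\sum_\bc f_\bt(\bc)=\sum f$. We write $\doteq$ for equality at all nonzero frequencies.

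Let $V$ be the span of the functions $\eta\mapsto\om^{j\eta}$, $j\in\IZ_n$, on $\IZ_p$. The $F_i$ range independently over $V\otimes V$. An element of $V$ is $\om^{-r\eta}$ times a polynomial of degree at most $N$ in $\om^\eta$. Hence
\begin{equation}\label{mds}
\text{the restriction of $V$ to any $n$ points of $\IZ_p$ is bijective.}
\end{equation}
In particular, a nonzero element of $V$ has at most $N$ zeros and at least $n$ nonzero values. Also, an element of $V\otimes V$ that vanishes on a product of two $n$-point sets is zero.

\subsection{Generic directions}
We call $\cT$ {\em generic} if its $2|\cT|$ parameters are algebraically independent over $\IQ$. Almost every choice of slopes is generic. We use the following observation repeatedly. Suppose the entries of a matrix are Laurent polynomials in the parameters with algebraic coefficients. If the matrix is injective for one choice of nonzero complex parameters, then some maximal minor is a nonzero Laurent polynomial, so the matrix is injective for every generic $\cT$.

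\subsection{Diffraction pattern}
The diffraction pattern of an array $u$ on $\IZ_p^2$ is $|\sum_\bc u(\bc)e^{-2\pi\im\bc\cdot\mathbf w}|^2$, sampled at $\mathbf w\in(2p-1)^{-1}\lb 1-p,p-1\rb^2$. These samples determine it for all $\mathbf w$. The {\em coded} pattern of $u$ is the pattern of the pointwise product $\mu u$. Here $\mu(\bc)=e^{\im\phi(\bc)}$, and the $\phi(\bc)$ are independent real random variables with densities. The same mask serves all directions.

We need one published result. It combines Hayes's factorization theorem \cite{Hayes} with Fannjiang's almost sure irreducibility theorem; see \cite[Theorems 1 and 2]{F12}.

\begin{lem}\label{twin}
Let $u$ be a fixed array on $\IZ_p^2$ whose support meets all four edges of the square and is not contained in a line. Almost surely, every array $v$ on $\IZ_p^2$ with the same coded pattern as $u$ satisfies, for some real $\theta$,
\[
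v=e^{\im\theta}u\qquad\text{or}\qquad v(\bc)=e^{\im\theta}\,\overline{u(-\bc)\mu(\bc)\mu(-\bc)}\quad\text{for all }\bc .
\]
\end{lem}
The general statement also allows translations, which the condition on the edges excludes. We call the second alternative the {\em twin}.

\section{Phase unwrapping}\label{sec:unwrap}

\begin{thm}\label{main}
There is an absolute constant $C$ such that the following holds for every odd $n\ge3$.

{\rm (i)} If $\cT$ is any set of fewer than $m_*$ directions, there is a nonzero real $h\in O_n$ with $h_\bt=0$ for all $\bt\in\cT$.

{\rm (ii)} Let $\cT$ be generic, and suppose that
\begin{equation}\label{adm}
\text{$\cT$ contains $m_*$ directions of one family,}\qquad\text{or}\qquad |\cT|\ge n/4+C\sqrt n .
\end{equation}
Then for all $f,g\in O_n$ the following are equivalent:
\begin{itemize}
\item[(a)] $e^{\im\kappa g_\bt}=e^{\im\kappa f_\bt}$ for all $\bt\in\cT$;
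\item[(b)] $e^{\im\kappa g_\bt}$ is a constant multiple of $e^{\im\kappa f_\bt}$ for each $\bt\in\cT$;
\item[(c)] $g-f\in(2\pi/\kappa)\cA(\cT)$.
\end{itemize}
\end{thm}

The implication (c)$\Rightarrow$(a) holds for every $\cT$, so no scheme using the same families has fewer ambiguities.

\begin{cor}\label{cor}
Let $\cT$ be generic and satisfy \eqref{adm}.
\begin{itemize}
\item[(i)] The projections determine every $f\in O_n$.
\item[(ii)] The phase projections determine $f$ among the objects satisfying the Itoh condition.
\item[(iii)] If all three families occur in $\cT$, the phase projections determine every $f\in O_n$, except that $f(0,0,0)$ is determined only modulo $2\pi/\kappa$.
\end{itemize}
With fewer than $m_*$ directions, each conclusion fails for every $f$ to which it applies.
\end{cor}
\begin{proof}
The objects with zero projections form a linear space inside the discrete group $(2\pi/\kappa)\cA(\cT)$, which gives (i). For (ii), each voxel of a central plane has a neighbor off that plane, where $g=f$. Thus $|g-f|<2\pi/\kappa$ on the plane, and so $g=f$. Part (iii) restates (c). For the last assertion take $g=f+\epsilon h$, with $h$ from Theorem \ref{main}(i) and $\epsilon>0$ small.
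\end{proof}

The theorem rests on two propositions. Part (b) of the first replaces the continuity argument of \cite{F24}. It says that data which are consistent with all choices of directions must come from an object on the central plane.

\begin{prop}\label{propA}
Let $m=m_*$, and consider nonzero complex parameters $(a_l,b_l)$, $l=1,\dots,m$.

{\rm (a)} For some choice of the parameters, the equations $R_{a_l,b_l}F\doteq0$, $l=1,\dots,m$, imply $F=0$.

{\rm (b)} Let $d_1,\dots,d_m$ be fixed arrays on $\IZ_p^2$. Suppose that for every choice of the parameters the system
\begin{equation}\label{system}
R_{a_l,b_l}F\doteq s\,d_l,\qquad l=1,\dots,m,
\end{equation}
has a nonzero solution $(F,s)\in(V\otimes V)^{n}\times\IC$. Then there is $G\in V\otimes V$ with $d_l\doteq G$ for all $l$.
\end{prop}

\begin{prop}\label{propB}
There is an absolute constant $C_1$ such that, if $\cT$ is generic and $|\cT|\ge n/4+C_1\sqrt n$, then only $h=0$ satisfies $\widehat h_\bt\doteq0$ for all $\bt\in\cT$.
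\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
(i) The map $h\mapsto(h_\bt)_{\bt\in\cT}$ has a real matrix, and all projections have the same sum. Since $4|\cT|\le n+1$, its rank is at most
\[
|\cT|(p^2-1)+1=4|\cT|\,n(n-1)+1\le n^3-n+1<n^3 .
\]

(ii) Only (b)$\Rightarrow$(c) needs proof. With $h=\kappa(g-f)/2\pi$, it reads as follows:
\begin{equation}\label{key}
\text{if each $h_\bt$, $\bt\in\cT$, is an integer array plus a constant, then $h\in\cA(\cT)$.}
\end{equation}
Assume the hypothesis of \eqref{key}. Then $\widehat h_\bt\doteq d_\bt$, where $d_\bt$ is the transform of an integer array and so has algebraic entries.

Let $K_\bt$ be the field generated over $\overline\IQ$ by the parameters of $\cT\setminus\{\bt\}$. We claim that if $h$ has values in $K_\bt$, then $h$ is supported on the central plane of $\bt$. Say $\bt$ is an $x$-direction, and let $H_i$ be the layer transforms of $h$. For $(\eta,\zeta)\neq0$ the number $a^\eta b^\zeta$ is transcendental over $K_\bt$, while $\sum_i(a^\eta b^\zeta)^iH_i(\eta,\zeta)$ is algebraic. Hence $H_i\doteq0$ for $i\ne0$, and so $H_i=0$ for $i\neq0$. This proves the claim.

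Note also that if $h$ is supported on the central plane of some $\bt\in\cT$, then $h$ is integer-valued. Indeed, $h_\bt$ then vanishes outside $\IZ_n^2$, so the constant in \eqref{key} is an integer.

Suppose first that $\cT$ contains $m_*$ directions of one family, say $x$-directions. For their parameters and their data $d_\bt$, the system \eqref{system} has the nonzero solution $(H,1)$. By genericity it has a nonzero solution for all parameters. Proposition \ref{propA}(b) then gives an object on the plane $x=0$ whose projections in these directions agree with those of $h$ at all nonzero frequencies. By Proposition \ref{propA}(a) and genericity, this object is $h$. Thus $h$ is integer-valued, and the claim, applied to each $\bt\in\cT$, gives $h\in\cA(\cT)$.

Suppose next that $|\cT|\ge n/4+C\sqrt n$, where $C=C_1+1$. Fix $\bt\in\cT$. By Proposition \ref{propB}, $h$ is the unique solution of the linear system $\widehat h_{\bt'}\doteq d_{\bt'}$, $\bt'\ne\bt$. This system is defined over $K_\bt$, so $h$ has values in $K_\bt$. The claim applies to every $\bt$, and again $h\in\cA(\cT)$.
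\end{proof}

\subsection{Tilt schemes for phase unwrapping}

\subsubsection{Random tilt}
Directions drawn independently from a density are almost surely generic. Thus $m_*$ random $x$-directions suffice, and they may lie in an arbitrarily narrow cone. For $n=101$ this means $26$ directions. For uniform sampling of the sphere, or of the spherical triangle considered in \cite{F24}, a total of $\min(3m_*-2,\lceil n/4+C\sqrt n\rceil)$ directions suffices.

\subsubsection{Deterministic tilt}
Take slopes of the form $s/(\pi\sqrt q)$, where $s$ is a nonzero rational and each slope has its own prime $q$. The parameters are $\exp(2\im s/(p\sqrt q))$. Their exponents are algebraic and linearly independent over $\IQ$, so the scheme is generic by the Lindemann--Weierstrass theorem. Every scheme can be approximated by schemes of this form.

\section{Uniqueness with strong phase objects}\label{sec:strong}

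Because Theorem \ref{main} tolerates an unknown constant in each direction, the pairing of diffraction patterns used in \cite{F24} can be dispensed with.

\begin{thm}\label{strong}
Let $\cT$ be generic and satisfy \eqref{adm}, and fix $f\in O_n$. Almost surely the following holds for all $g\in O_n$: the waves $e^{\im\kappa g_\bt}$ and $e^{\im\kappa f_\bt}$ have the same coded pattern for every $\bt\in\cT$ if and only if $g-f\in(2\pi/\kappa)\cA(\cT)$.

In particular, under the Itoh condition $m_*$ coded patterns determine $f$ almost surely, and fewer never do.
\end{thm}

\begin{proof}
Phase projections have no zeros, so Lemma \ref{twin} applies. Let $g$ give the same patterns as $f$, and let $\cS\subseteq\cT$ be the set of directions in which the twin occurs. There are constants $\theta_\bt$ and integer arrays $z_\bt$ such that
\begin{equation}\label{alts}
\kappa g_\bt(\bc)=\theta_\bt+2\pi z_\bt(\bc)+
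\begin{cases}\kappa f_\bt(\bc),&\bt\notin\cS,\\
-\kappa\overline{f_\bt(-\bc)}-\phi(\bc)-\phi(-\bc),&\bt\in\cS.\end{cases}
\end{equation}
If $\cS$ is empty, Theorem \ref{main} applies. There are countably many choices of $\cS\neq\emptyset$ and $(z_\bt)$. It is therefore enough to show, for each choice, that \eqref{alts} is almost surely unsolvable in $g$ and $(\theta_\bt)$.

Put $\bc_*=(N,N)$ and condition on all phases except $\phi(\bc_*)$. Suppose that two values of $\phi(\bc_*)$ admit solutions. Subtracting and rescaling gives $h\in O_n$ such that, up to additive constants, $h_\bt$ is the indicator of $\{\pm\bc_*\}$ for $\bt\in\cS$ and is zero for $\bt\notin\cS$. By \eqref{key} we have $h\in\cA(\cT)$, so each $h_\bt$ vanishes outside $\IZ_n^2$. But for $\bt\in\cS$ we have $h_\bt(N,N)\ne h_\bt(N,0)$, a contradiction. Hence at most one value of $\phi(\bc_*)$ admits a solution, and this value has probability zero.

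The converse is clear, and the last sentence follows as in Corollary \ref{cor}.
\end{proof}

\section{Uniqueness with weak phase objects}\label{sec:weak}

\begin{thm}\label{weak}
Let $f\in O_n$ satisfy $\sum f\ne0$, and suppose that $f(\bx)+f(-\bx)\ne0$ for some voxel $\bx$ off the plane $x=0$. For almost every set $\cT$ of $m_*$ $x$-directions the following holds almost surely. If $g\in O_n$ and $g_\bt$ has the same coded pattern as $f_\bt$ for all $\bt\in\cT$, then $g=e^{\im\theta}f$ for some real $\theta$. No set of fewer directions has this property.
\end{thm}

The condition $\sum f\neq0$, and its use to equalize phases, are taken from \cite{F24}. The condition on $f(\bx)+f(-\bx)$ is an additional one. Both hold if $f$ is not supported on the plane $x=0$ and its values lie in a sector of opening less than $\pi$.

\begin{proof}
Let $u\in O_n$ be an object not supported on the plane $x=0$, with layer transforms $U_i$. We first show that, for almost every $\bt$, each row and each column of $u_\bt$ has at least two nonzero entries. The entries are trigonometric polynomials in the slopes. If the assertion fails for row $c_1$, then all entries of that row, except possibly one at $c_2$, vanish identically. Thus
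\[
\frac1p\sum_{i,\eta}\om^{\eta c_1}U_i(\eta,\zeta)a^{i\eta}b^{i\zeta}=\om^{-\zeta c_2}u_\bt(c_1,c_2)\qquad\text{for all }\zeta .
\]
The left side is independent of $b$ for $\zeta=0$, and therefore for every $\zeta$. So $U_i(\eta,\zeta)=0$ whenever $i\zeta\neq0$. Hence $U_i=0$ for $i\ne0$, a contradiction. Columns are treated in the same way.

Apply this to $f$ and to its even part $f^e$, whose projection $f^e_\bt$ is the even part of $f_\bt$. For almost every $\cT$, Lemma \ref{twin} applies to each $f_\bt$. Moreover, the arrays $f^e_\bt$ are pairwise distinct, since by \eqref{slice} they depend nontrivially on $\bt$. For each $\bt$ we obtain
\begin{equation}\label{sums}
\Big|\sum g\Big|=\Big|\sum f\Big|\quad\text{or, for the twin,}\quad\Big|\sum g\Big|=|Q_\bt|,\qquad Q_\bt=\sum_\bc f^e_\bt(\bc)\mu(\bc)\mu(-\bc).
\end{equation}
Write $Q_\bt=\sum_\nu\gamma_{\bt,\nu}w_\nu$, where $\nu$ runs over the sets $\{\bc,-\bc\}$ and $w_\nu=\mu(\bc)\mu(-\bc)$. The $w_\nu$ are independent and have densities on the unit circle. At least three of the $\gamma_{\bt,\nu}$ are nonzero. Hence $|Q_\bt|^2$ is a nonconstant trigonometric polynomial, and its coefficients $\gamma_{\bt,\nu}\overline{\gamma_{\bt,\nu'}}$, $\nu\ne\nu'$, determine the vector $\gamma_\bt$ up to a unimodular factor. The identity $\sum_\nu\gamma_{\bt,\nu}=\sum f\neq0$ fixes that factor. So different directions give different polynomials.

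It follows that $|\sum f|$ and the numbers $|Q_\bt|$ are almost surely all distinct. Since $m_*\ge2$, \eqref{sums} now excludes the twin in every direction. Thus $g_\bt=e^{\im\theta_\bt}f_\bt$. Summing over the pixels shows that $e^{\im\theta_\bt}$ is independent of $\bt$, and Corollary \ref{cor}(i) gives $g=e^{\im\theta}f$.

For fewer directions take $g=f+h$, with $h$ from Theorem \ref{main}(i). It is not a multiple of $f$, because $\sum h=0\ne\sum f$.
\end{proof}

\section{Discussion and extension}\label{sec:final}

The minimum number of directions is now known exactly. We have not shown, however, that $m_*$ generic directions suffice for {\em every} division among the three families. For that question our bound exceeds $m_*$ by $O(\sqrt n)$. Likewise, the least number of directions giving Corollary \ref{cor}(iii) is only located between $m_*$ and $m_*+2$. Even $n$ has not been treated.

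The constant $1/4$ belongs to the model \eqref{proj}. It reflects the ratio $n^2/p^2$, and the proof uses all the pixels, including those reached only by the tails of the Dirichlet kernel. The results concern exact data, and we give no noise bound or algorithm. The schemes of \cite{F24}, which need not be generic and in which neighboring projections are close, retain their interest for those purposes.

\appendix
\section{Proof of Proposition \ref{propA}}

We send the parameters of $m_*-1$ directions to infinity, one direction at a time. Each of them removes about four outer layers, and the last direction determines what is left. Specialization arguments of this general kind are classical in interpolation theory, notably in the Horace method \cite{Hirsch}.

\subsection{Notation}
Put $k=m_*-1$, so that $k\ge1$ and $r=2k$ or $r=2k-1$. Let $\cX$ be the space of functions on $\IZ_p$, let $\IC^J$ be the subspace supported in $J$, and let $e_0$ be the indicator of $0$. Arrays are elements of $\cX\otimes\cX$, the first factor carrying $\eta$ and the second $\zeta$. Let $A$ and $B$ denote multiplication by $a^\eta$ and $b^\zeta$. Then $R_{a,b}F=\sum_i(A^i\otimes B^i)F_i$. The word {\em most} means all but finitely many.

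For $0\le j\le k$ define the $j$-dimensional spaces
\[
V_j^+=\{v\in V: v=0\text{ on }\lb-N,-j\rb\},\qquad V_j^-=\{v\in V:v=0\text{ on }\lb j,N\rb\}.
\]
By \eqref{mds}, $V_j^+$ restricts bijectively to the top $j$ points of $\IZ_p$, and $V_j^-$ to the bottom $j$ points. Let $q^\pm$ span $V_1^\pm$. The support of $q^+$ is exactly $\lb0,N\rb$, and that of $q^-$ is exactly $\lb-N,0\rb$.

\begin{lem}\label{order}
Let $I\subset\IZ$ be finite, let $E_1,\dots,E_\ell$ be subspaces of $\IC^I$, and let $i_1>\dots>i_\ell$ be integers. Suppose that $E_\nu$ restricts bijectively to $J_\nu\subseteq I$, where $J_1>\dots>J_\ell$ or $J_1<\dots<J_\ell$ elementwise. Put $J=\bigcup J_\nu$. Then for most $b$ the sum $\sum_\nu B^{i_\nu}E_\nu$ is direct and restricts bijectively to $J$.

Suppose also that $i_\ell>0$. If the $J_\nu$ decrease and $J$ consists of the top $|J|$ points of $I$, the sum tends to $\IC^J$ as $b\to\infty$. If they increase and $J$ consists of the bottom $|J|$ points, it tends to $\IC^J$ as $b\to0$.
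\end{lem}
\begin{proof}
Choose bases of the $E_\nu$ and form the matrix whose column blocks are the $B^{i_\nu}E_\nu$. The Laplace expansion of its minor on a set $J'$ has one term for each partition $(J'_\nu)$ of $J'$ with $|J_\nu'|=|J_\nu|$. That term is a constant times $b$ to the power $\sum_\nu i_\nu\sum_{\zeta\in J'_\nu}\zeta$. Among the partitions of $J$, the rearrangement inequality shows that $(J_\nu)$ alone attains the largest power in the decreasing case, and the smallest in the increasing case. Its constant is nonzero, which proves the first assertion. Under the extra hypotheses $(J_\nu)$ is the unique extremizer among the partitions of all sets $J'$. The minor on $J$ then dominates all others, which gives the limits.
\end{proof}

\subsection{The last direction}
Define
\[
\cZ_a=\operatorname{span}\{A^iq^-,\ A^{-i}q^+:1\le i\le r\}.
\]

\begin{lem}\label{Z}
For most $a$ the $2r$ vectors spanning $\cZ_a$ are independent, and
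\[
V\cap\cZ_a=0,\qquad A^{\pm1}V\cap\cZ_a=\IC A^{\pm1}q^\mp,\qquad e_0\notin A^{\pm1}V+\cZ_a .
\]
A vector that lies in $\cZ_a+\IC e_0$ for most $a$ is a multiple of $e_0$.
\end{lem}
\begin{proof}
We use Lemma \ref{order} with increasing sets. Assign $A^rq^-,\dots,Aq^-$ to the points $-N,\dots,-r-1$, assign $V$ to $\lb-r,r\rb$, and assign $A^{-1}q^+,\dots,A^{-r}q^+$ to $r+1,\dots,N$. This gives the independence and $V\cap\cZ_a=0$. Now omit $Aq^-$ and $V$, and assign $AV$ to $\lb-r-1,r\rb\setminus\{0\}$. The resulting sum is direct, equals $AV+\cZ_a$, and restricts bijectively to $\IZ_p\setminus\{0\}$. This gives the two assertions about $AV$. Those about $A^{-1}V$ follow by reflection.

On $I=\lb-N,-1\rb$, the space $\cZ_a+\IC e_0$ restricts to the span of $Aq^-,\dots,A^rq^-$. By Lemma \ref{order} this span tends to $\IC^{\lb-r,-1\rb}$ as $a\to\infty$, and to $\IC^{\lb-N,-r-1\rb}$ as $a\to0$. A vector that belongs to $\cZ_a+\IC e_0$ for most $a$ therefore vanishes on $I$. By reflection it vanishes on $\lb1,N\rb$ too.
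\end{proof}

For subspaces $S^\pm\subseteq V$, let $\cL(S^+,S^-)$ consist of those $F$ such that, for both signs and all $\eta\ge1$,
\[
F_{\pm i}(\pm\eta,\cdot)=0\quad(i\ge2),\qquad F_{\pm1}(\pm\eta,\cdot)\in S^\pm .
\]
Equivalently, there are $G_{\pm i}\in V$ and $F'_\pm\in V\otimes S^\pm$ with
\begin{equation}\label{strips}
F_{\pm i}=q^\mp\otimes G_{\pm i}\quad(i\ge2),\qquad F_{\pm1}=q^\mp\otimes G_{\pm1}+F'_\pm .
\end{equation}
Consequently
\begin{equation}\label{range}
R_{a,b}\,\cL(S^+,S^-)\subseteq\cZ_a\otimes\cX+\cX\otimes U_b,\qquad U_b:=V+BS^++B^{-1}S^- .
\end{equation}

\begin{lem}\label{last}
Suppose that $\dim S^++\dim S^-\le N$ and $q^-\notin S^+$. For most $a$ and most $b$, the only $F\in\cL(S^+,S^-)$ with $R_{a,b}F\doteq0$ is $F=0$.
\end{lem}
\begin{proof}
Choose a basis of $S^+$ whose supports have distinct maxima, and let $J^+$ be the set of these maxima. Then $BS^+\to\IC^{J^+}$ as $b\to\infty$. By \eqref{mds} and $q^-\notin S^+$, we have $J^+\subseteq\lb1,N\rb$. Using minima, we find likewise that $B^{-1}S^-\to\IC^{J^-}$ with $J^-\subseteq\lb-N,0\rb$. These two sets are disjoint and have at most $N$ points in total, so $V+\IC^{J^+}+\IC^{J^-}$ is direct. Hence the sum defining $U_b$ is direct for large $b$, and thus for most $b$.

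Take such a $b$, take $a$ as in Lemma \ref{Z}, and suppose that $R_{a,b}F=\gamma\,e_0\otimes e_0$. Let brackets denote reduction modulo $\cZ_a$ in the first factor. By \eqref{strips},
\[
[F_0]+[(A\otimes B)F'_+]+[(A^{-1}\otimes B^{-1})F'_-]=\gamma\,[e_0]\otimes e_0 .
\]
The terms on the left lie in $[V]\otimes V$ and $[A^{\pm1}V]\otimes B^{\pm1}S^\pm$. Suppose that $\gamma\neq0$. Since $[e_0]\neq0$, we get $e_0\in U_b$. Since $e_0\notin V$, it has a nonzero component in one of the spaces $B^{\pm1}S^\pm$. Comparing that component gives $[e_0]\in[A^{\pm1}V]$, contrary to Lemma \ref{Z}.

So $\gamma=0$, and the three terms vanish separately. By Lemma \ref{Z}, $F_0=0$ and $F'_\pm\in q^\mp\otimes S^\pm$. Absorbing $F'_\pm$ into $G_{\pm1}$, we are left with
\[
\sum_{i=1}^r\big(A^iq^-\otimes B^iG_i+A^{-i}q^+\otimes B^{-i}G_{-i}\big)=0 .
\]
The first factors are independent, so $F=0$.
\end{proof}

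\subsection{Removing the outer layers}
For $0\le j\le k$ put $\rho_j=r+1-2j$, and set $F_i=0$ for $|i|>r$. Let $\cL_j$ consist of those $F$ such that, for both signs and all $\eta\ge1$,
\[
F_{\pm i}(\pm\eta,\cdot)=0\quad(i>\rho_j),\qquad F_{\pm\rho_j}(\pm\eta,\cdot)\in V_j^\pm .
\]
The second condition is omitted if $\rho_j=0$. Then $\cL_0$ is the whole space, and
\[
\cL_k=\cL(V_k^+,V_k^-)\quad\text{if }r=2k,\qquad \cL_k=\cL(0,0)\quad\text{if }r=2k-1 .
\]
Lemma \ref{last} applies to $\cL_k$ in both cases.

\begin{lem}\label{peel}
Let $\Sigma=\{0\}$ or $\Sigma=\IC$. Suppose that \eqref{system} has a nonzero solution with $s\in\Sigma$ for every choice of the parameters. Then for $0\le j\le k$ and every choice of $(a_l,b_l)_{l>j}$, the equations of \eqref{system} with $l>j$ have a nonzero solution in $\cL_j\times\Sigma$.
\end{lem}
\begin{proof}
The case $j=0$ is the hypothesis. Assume the assertion for some $j<k$, and fix the parameters with $l>j+1$. For each value $(a,b)$ of $(a_{j+1},b_{j+1})$, choose a solution $(F,s)\in\cL_j\times\Sigma$ of norm one. By Lemma \ref{order}, the sums
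\begin{equation}\label{Y}
Y_j^\pm=B^{\pm2}V_j^\pm+B^{\pm1}V
\end{equation}
are direct for most $b$. As $b\to\infty$, they tend to $\IC^{\lb-j,N\rb}$ and $\IC^{\lb-N,j\rb}$, respectively.

Fix such a $b$ and let $a\to\infty$. For $\eta\ge1$ put $\tau=a^\eta$ and $u_\nu=F_{\rho_j-\nu}(\eta,\cdot)$, so that $u_0\in V_j^+$. If $\rho_j\ge3$, row $\eta$ of equation $j+1$, multiplied by $(\tau B)^{2-\rho_j}$, reads
\[
\tau^2B^2u_0+\tau Bu_1+u_2=O(1/\tau).
\]
Since \eqref{Y} is direct, $u_0\to0$ and $u_1\to0$. Also, the distance from $u_2$ to $Y_j^+$ tends to zero. If $\rho_j=2$, the row reads $\tau^2B^2u_0+\tau Bu_1=O(1)$. Again $u_0,u_1\to0$, and in this case $\cL_{j+1}$ imposes no condition on $u_2$. The rows $-\eta$ behave in the same way, with the negative layers, $B^{-1}$ and $Y_j^-$.

Take a subsequential limit of $(F,s)$ as $a\to\infty$, and then a subsequential limit of these limits as $b\to\infty$. The result has norm one and solves the equations with $l>j+1$. When $\rho_j\ge3$, its $u_2$ lies in $V\cap\IC^{\lb-j,N\rb}=V_{j+1}^+$, and similarly on the negative side. Thus it belongs to $\cL_{j+1}\times\Sigma$.
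\end{proof}

If Proposition \ref{propA}(a) were false, Lemma \ref{peel} with $\Sigma=\{0\}$ and $j=k$ would contradict Lemma \ref{last}. This proves part (a).

We turn to part (b). Its hypothesis is preserved by permuting the $d_l$, by exchanging $\eta$ and $\zeta$, and by changing the sign of $\eta$ or of $\zeta$. It is also preserved by subtracting one element of $V\otimes V$ from all the $d_l$, since that element can be absorbed into $F_0$.

\subsection{Each $d_l$ is planar}
Let $U_b$ be the space in \eqref{range} belonging to $\cL_k$. We first show that
\begin{equation}\label{fixed}
\text{a vector $e$ that lies in $U_b$ for most $b$ lies in $V$.}
\end{equation}
If $r=2k-1$, then $U_b=V$. So let $r=2k$. Let $\Lambda$ be multiplication by $\zeta$, and put $E^\pm=V_k^\pm+\Lambda V_k^\pm$. We have $V_k^+=w\cdot\operatorname{span}\{\om^{j\zeta}:0\le j<k\}$ for a function $w$ without zeros on $\lb1-k,N\rb$. The $2k$ functions $\om^{j\zeta}$ and $\zeta\om^{j\zeta}$ are independent on any $2k$ consecutive integers, by the confluent Vandermonde determinant. Hence $E^+$ has dimension $2k$ and restricts bijectively to $\lb r+1,N\rb$. The same holds for $E^-$ and $\lb-N,-r-1\rb$. By Lemma \ref{order}, the sum $BE^++V+B^{-1}E^-$ is direct for most $b$.

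Write $e=v+Bv^++B^{-1}v^-$ with $v\in V$ and $v^\pm\in V_k^\pm$. These components are unique and rational in $b$. Applying $b\,\partial_b$, denoted by a dot, gives
\[
0=\dot v+B(\dot v^++\Lambda v^+)+B^{-1}(\dot v^--\Lambda v^-).
\]
Therefore $\dot v^\pm\pm\Lambda v^\pm=0$. Since $\dim E^\pm=2k$, this forces $v^\pm=0$ and proves \eqref{fixed}.

By Lemmas \ref{peel} and \ref{last}, for most $a$ and most $b$ there is $F\in\cL_k$ with $R_{a,b}F\doteq d_m$. Fix such an $a$, and let $\psi$ be a linear functional vanishing on $\cZ_a+\IC e_0$. Apply $\psi$ to the first factor of $d_m$. By \eqref{range} the result lies in $U_b$ for most $b$, and so it lies in $V$. By the last assertion of Lemma \ref{Z}, as $a$ varies these $\psi$ span all functionals that vanish on $e_0$. Thus $d_m(\eta,\cdot)\in V$ for every $\eta\ne0$. By symmetry, $d_m(\cdot,\zeta)\in V$ for every $\zeta\neq0$.

Choose a set $J$ of $n$ nonzero frequencies, and choose $G\in V\otimes V$ equal to $d_m$ on $J\times J$. By \eqref{mds}, $d_m-G$ vanishes on the rows and columns indexed by $J$, and then on all rows and columns with nonzero index. So $d_m\doteq G$. The same argument applies to each $d_l$, and we may assume that all the $d_l$ lie in $V\otimes V$.

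\subsection{The $d_l$ coincide}
Suppose that they do not. By the symmetries, we may assume that $d_m=0$ and $d:=d_k\ne0$. Let $\eta_0$ be the least value of $|\eta|$ for which $d(\eta,\cdot)\neq0$, and put $d^\pm=d(\pm\eta_0,\cdot)$. After reflecting $\eta$ if necessary, $d^+\ne0$. This vector has at least $2r+1$ nonzero entries. So, after reflecting $\zeta$ if necessary, $d^+(\zeta_*)\neq0$ for some $\zeta_*\le-r$.

By Lemma \ref{peel}, for all $(a,b)$ and $(a_m,b_m)$ there is a nonzero pair $(F,s)$ with
\begin{equation}\label{two}
F\in\cL_{k-1},\qquad R_{a,b}F\doteq s\,d,\qquad R_{a_m,b_m}F\doteq0 .
\end{equation}
Necessarily $F\ne0$, and we normalize so that $\|F\|=1$. No bound on $s$ is yet known. We shall fix $b$, then fix $(a_m,b_m)$, and let $a\to\infty$. If $\eta_0=0$, the equation at the frequency $(0,\zeta_*)$ does not involve $a$, and so $s=O(1)$. We use the notation $\tau,u_\nu$ from the proof of Lemma \ref{peel}, with $j=k-1$, and write $Y^\pm=Y_{k-1}^\pm$.

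{\em Case $r=2k-1$.} The space $Y^+$ is assigned to $\lb1-k,N\rb$ in Lemma \ref{order}, and $\zeta_*\le-k$. So we may fix $b$ such that the sums \eqref{Y} are direct and $d^+\notin Y^+$. Fix $(a_m,b_m)$ as in Lemma \ref{last} for $\cL(0,0)$. For $\eta\ge1$ we have
\[
\tau^2B^2u_0+\tau Bu_1-s\,d(\eta,\cdot)=O(1).
\]
If $\eta_0\ge1$, the row $\eta_0$ gives $s=O(1)$. Thus $s$ is bounded in all cases, and $u_0,u_1\to0$ in every row $\eta\ge1$. The negative rows are analogous. A subsequential limit of $F$ is then a unit vector of $\cL(0,0)$ satisfying the last equation of \eqref{two}. This is a contradiction.

{\em Case $r=2k$.} Now $\zeta_*<-k$. By Lemma \ref{order} we may fix $b$ such that the sums \eqref{Y} are direct, $V+B^{\pm1}V=\cX$, and the sum
\begin{equation}\label{four}
B^2V_{k-1}^++BV+\IC q^-+\IC B^{-1}d^+
\end{equation}
is direct. For \eqref{four}, assign the first two spaces to $\lb1-k,N\rb$ as before, $q^-$ to $-k$, and $d^+$ to $\zeta_*$. For $V+BV=\cX$, assign $BV$ to $\lb0,N\rb$ and an $N$-dimensional subspace of $V$ to $\lb-N,-1\rb$. Define
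\[
S^\pm=V\cap\big(Y^\pm+\IC B^{\mp1}d^\pm\big).
\]
The space in parentheses has dimension at most $n+k$, and together with $V$ it spans $\cX$. Hence $\dim S^\pm\le k+1$, and $\dim S^++\dim S^-\le4k=N$. By \eqref{four}, $q^-\notin S^+$. We may therefore fix $(a_m,b_m)$ as in Lemma \ref{last} for $\cL(S^+,S^-)$.

Since $\rho_{k-1}=3$, for $\eta\ge1$ we have
\[
\tau^2B^2u_0+\tau Bu_1+u_2-\frac s\tau B^{-1}d(\eta,\cdot)=O(1/\tau).
\]
If $\eta_0\ge1$, the row $\eta_0$ and \eqref{four} give $s=O(a^{\eta_0})$. This bound also holds if $\eta_0=0$. The term containing $s$ thus vanishes for $\eta<\eta_0$, is a bounded multiple of $B^{-1}d^+$ for $\eta=\eta_0$, and tends to zero for $\eta>\eta_0$. In each row it follows that $u_0,u_1\to0$ and that every limit of $u_2$ lies in $S^+$. With the same bound on $s$, the negative rows give the corresponding conclusion with $S^-$. A subsequential limit of $F$ is a unit vector of $\cL(S^+,S^-)$ satisfying the last equation of \eqref{two}. This contradiction completes the proof. \qed

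\section{Proof of Proposition \ref{propB}}

For bounded $n$ we can take $C_1$ so large that $\cT$ contains $m_*$ directions of one family, and Proposition \ref{propA}(a) applies. So let $n$ be large. All implied constants below are absolute.

Associate with $h$ the polynomial $H=(XYZ)^r\sum h(i,j_1,j_2)X^iY^{j_1}Z^{j_2}$. By \eqref{slice}, for an $x$-direction the condition $\widehat h_\bt\doteq0$ says that $H$ vanishes at the {\em nodes}
\[
(a^\eta b^\zeta,\om^{-\eta},\om^{-\zeta}),\qquad(\eta,\zeta)\in\IZ_p^2\setminus\{0\}.
\]
In the other families, $a^\eta b^\zeta$ occupies the second or the third position.

Let $n_1,n_2,n_3\le n$. We say that $(m_1,m_2,m_3)$ {\em resolves the box} $(n_1,n_2,n_3)$ if there are nonzero complex parameters for $m_1,m_2,m_3$ directions of the three families with the following property: no nonzero polynomial of degrees less than $n_1,n_2,n_3$ vanishes at all their nodes. Such parameters form a Zariski open set. The notion is preserved by adding directions or shrinking the box, and a box with some $n_j\le0$ is always resolved. By genericity, it is enough to resolve $(n,n,n)$.

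Let $P,P'\in[3,\sqrt n]$ be distinct primes not dividing $p$, and put
\[
\sigma=\Big\lceil\frac{n_2}{\lfloor p/P\rfloor}\Big\rceil,\qquad\sigma'=\Big\lceil\frac{n_3}{\lfloor p/P'\rfloor}\Big\rceil,\qquad\Delta=(P-1)(P'-1).
\]
For large $n$ we have $\sigma<P$ and $\sigma'<P'$. Also $\sigma=n_2P/p+O(1)$ and $\sigma'=n_3P'/p+O(1)$, so
\begin{equation}\label{cost}
\sigma\sigma'=\Delta\,n_2n_3/p^2+O(P+P').
\end{equation}

\begin{lem}\label{cut}
If $(m_1,m_2,m_3)$ resolves $(n_1-\Delta,n_2,n_3)$, then $(m_1+\sigma\sigma',m_2,m_3)$ resolves $(n_1,n_2,n_3)$.
\end{lem}
\begin{proof}
Give the new directions the parameters $a=e^{2\pi\im\nu/P}$ and $b=e^{2\pi\im\nu'/P'}$, where $1\le\nu\le\sigma$ and $1\le\nu'\le\sigma'$. Suppose that $H$ vanishes at their nodes. Let $\gamma$ and $\gamma'$ be primitive roots of unity of orders $P$ and $P'$. The frequencies $\eta\in\IZ_p$ for which $a^\eta=\gamma$ for one of the chosen $a$ fill $\sigma$ distinct nonzero residue classes modulo $P$. There are thus at least $n_2$ of them. Likewise, at least $n_3$ frequencies $\zeta$ satisfy $b^\zeta=\gamma'$ for one of the chosen $b$. So $H(\gamma\gamma',\cdot,\cdot)$ vanishes on a product set of size $n_2\times n_3$, and hence identically.

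It follows that $H=\Phi(X)H'$, where $\Phi$ is the cyclotomic polynomial of order $PP'$, which has degree $\Delta$. Choose the old directions so that they resolve the smaller box and so that $\Phi(a^\eta b^\zeta)\ne0$ at the nodes of the old $x$-directions. Both conditions are nonempty and Zariski open. At the nodes of the other families, $X$ is a $p$-th root of unity, so $\Phi(X)\neq0$ there too. If $H$ vanishes at all the old nodes, then so does $H'$, and therefore $H'=0$.
\end{proof}

Suppose that we wish to remove $L\le n$ layers in $X$. As long as the number $L'$ still to be removed exceeds $\sqrt n$, apply Lemma \ref{cut} with $P,P'\in[\sqrt{L'}/2,\sqrt{L'}]$. Such primes exist by the prime number theorem, because at most four primes of size at least $n^{1/4}/2$ divide $p$. Each step removes between $L'/5$ and $L'$ layers. The errors in \eqref{cost} therefore decrease geometrically, and their sum is $O(\sqrt n)$. A final step with $P,P'\in[2n^{1/4},4n^{1/4}]$ removes at least $\sqrt n$ layers and uses at most $16\sqrt n$ directions. In all, at least $L$ layers are removed by at most
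\[
L\,n_2n_3/p^2+C_0\sqrt n
\]
$x$-directions, where $C_0$ is an absolute constant.

Consequently, $m_1$ $x$-directions either empty the box or reduce its volume by at least $(m_1-C_0\sqrt n-1)p^2$. The same holds for the other two families. Applying the three families in turn to $(n,n,n)$ empties it as soon as
\[
(|\cT|-3C_0\sqrt n-3)\,p^2\ge n^3 .
\]
Since $n^3/p^2\le n/4+1$, the proposition follows. \qed

\end{document}
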